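\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb{U}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Yl}{\mathbb{Y}_\ell}
\newcommand{\Ps}{\mathbb{P}_s}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dtriv}{D_{\mathrm{triv}}}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\block}{block}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{The ABG Induction Theorem for Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The induction theorem of Arkhipov, Bezrukavnikov and Ginzburg identifies the derived category of the principal block of a quantum group with a category $\Dtriv(\B)$ of complexes of modules for a Borel part. Hodge--Karuppuchamy--Scott and Achar--Riche proved its analogue for a semisimple group $G$ in characteristic $p>h$, where the equivalence is sheaf cohomology on $G/B$. We show that cohomology on \emph{every} Schubert variety is fully faithful on $\Dtriv(B)$. This statement, like the induction theorem itself, holds exactly when $p\geq h$. The same proof treats quantum groups over any field at any root of unity $q\neq\pm1$, and gives the exact range there as well. For singular blocks we prove an induction theorem under a convexity condition that can hold for $p$ far below $h$.
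\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a semisimple algebraic group in characteristic $p$, with Borel subgroup $B$. Derived induction from $B$ to $G$, which is sheaf cohomology on $G/B$, loses much information about a general $B$-module. The induction theorem says that, for large $p$, it loses none when all weights lie in $p$ times the root lattice. Our main result is that this remains true when $G/B$ is replaced by any Schubert variety.

Fix a root system $R$ with weight lattice $\X$ and Weyl group $W$. We treat two cases together.
\begin{itemize}
\item In the \emph{algebraic groups case}, $k$ is a field of characteristic $p>0$, $G$ is split and simply connected with root system $R$, and $\U=\mathrm{Dist}(G)$. We put $\ell=\ell_\alpha=p$ for all $\alpha\in R$.
\item In the \emph{quantum case}, $k$ is any field, $q\in k$ is a root of unity with $q^2$ of order $\ell\geq2$, and $\U$ is Lusztig's quantum algebra at $q$. We put $\ell_\alpha=\ell/\gcd(\ell,d_\alpha)$, where $d_\alpha=(\alpha,\alpha)/2\in\{1,2,3\}$.
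\end{itemize}
Let $\B\subset\U$ be the negative Borel part, and write $\RInd=\RInd_\B^\U$. Put $\Yl=\sum_\alpha\mathbb{Z}\ell_\alpha\alpha$. Inside the bounded derived category $D^b(\B)$ of finite-dimensional $\B$-modules, let $\Dtriv(\B)$ consist of the complexes whose cohomology has all its weights in $\Yl$. Let $\block(\U)$ be the category of finite-dimensional $\U$-modules whose composition factors are linked to the trivial module.

For a simple reflection $s$, let $\Ps\supset\B$ be the minimal parabolic subalgebra. The Demazure functor $\D_s$ is $\RInd_\B^{\Ps}$ followed by restriction to $\B$, and it has a counit $\D_s\to\mathrm{id}$. For $w\in W$ choose any reduced expression $w=s_1\cdots s_r$ and put $\D_w=\D_{s_1}\cdots\D_{s_r}$. In the algebraic groups case
\[
\D_wM=R\Gamma(X_w,\mathcal{L}(M)),\qquad X_w=\overline{BwB}/B;
\]
see \cite[II.14]{J}. In both cases $\D_{w_0}$ is $\RInd$ followed by restriction (Corollary \ref{c:w0}).

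\begin{theorem}\label{T:main}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\langle\rho,\alpha^\vee\rangle<\ell_\alpha$ for all positive roots $\alpha$.
\item[(b)] $\RInd:\Dtriv(\B)\to D^b\block(\U)$ is an equivalence.
\item[(c)] For every $w\in W$, the functor $\D_w:\Dtriv(\B)\to D^b(\B)$ is fully faithful.
\end{itemize}
When they hold, the counits induce isomorphisms
\begin{equation}\label{e:main}
\Hom(M,N)\xrightarrow{\ \sim\ }\Hom(\D_wM,N)\xleftarrow{\ \sim\ }\Hom(\D_wM,\D_yN)
\end{equation}
for all $M,N\in\Dtriv(\B)$ and all $y\leq w$ in the Bruhat order.
\end{theorem}

Let $R$ be irreducible, with Coxeter number $h$ and dual Coxeter number $h^\vee$. If all $\ell_\alpha$ are equal, as they are for algebraic groups, (a) says $\ell\geq h$. Otherwise it says $\ell\geq dh^\vee$, where $d=\max d_\alpha$. As an instance of \eqref{e:main}, for $p\geq h$ and dominant $\lambda,\mu$ in the root lattice we get
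\[
\Ext^i_B\bigl(H^0(X_w,p\lambda),H^0(X_y,p\mu)\bigr)\cong H^i(B,p\mu-p\lambda)\qquad(y\leq w).
\]

Statement (b) is due to Arkhipov, Bezrukavnikov and Ginzburg \cite[Thm.~3.5.5]{ABG} in the quantum case, for $k$ of characteristic $0$ and $\ell>h$ odd, and prime to $3$ in type $G_2$. Hodge, Karuppuchamy and Scott \cite{HKS} completed that proof, and proved (b) for algebraic groups with $p>h$. Achar and Riche \cite{AR} gave another proof for $p>h$, and extended the result to singular blocks by inducing from parabolic subgroups. All these results concern $w=w_0$. We know of no earlier version for other Schubert varieties.

Our second theorem extends the singular case. Let $K$ be a set of simple roots, $w_K$ the longest element of the subgroup $W_K$, and $\omega$ the sum of the fundamental weights indexed by $K$. Let $\Gamma$ be a $W$-stable coset of $\Yl$ in $\X$, for instance $\Yl$ itself. Let $D_{K,\Gamma}(\B)$ be the triangulated subcategory of $D^b(\B)$ generated by the $\D_{w_K}k_{\gamma-\omega}$ with $\gamma\in\Gamma$, where $k_\mu$ is the one-dimensional module of weight $\mu$. Let $\block_{K,\Gamma}(\U)$ consist of the finite-dimensional modules whose composition factors $L(\mu)$ satisfy $\mu+\rho\in W(\rho-\omega)+\Gamma$. Finally put
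\[
Z_K=\Bigl\{\sum_{\alpha\in R^+\smallsetminus\mathbb{Z}K}t_\alpha\alpha:\ 0\leq t_\alpha\leq1\Bigr\},\qquad
f_K=\prod_{\alpha\in R^+\smallsetminus\mathbb{Z}K}(1-e^{-\alpha}).
\]

\begin{theorem}\label{T:sing}
\textup{(a)} If $Z_K\cap\Yl=\{0\}$, then $\RInd:D_{K,\Gamma}(\B)\to D^b\block_{K,\Gamma}(\U)$ is an equivalence. Under condition \textup{(a)} of Theorem \ref{T:main}, this applies to every $K$.

\textup{(b)} If $e^{-\beta}$ has nonzero coefficient in $f_K$ for some nonzero $\beta\in\Yl$, then this functor is not fully faithful.
\end{theorem}

For algebraic groups, restriction identifies $D_{K,\Gamma}(B)$ with a full subcategory of $D^b(P_K)$, and the functor becomes $\RInd_{P_K}^G$. For $p>h$, the sum over all $\Gamma\subset p\X$ is the induction theorem of \cite{AR}. Theorem \ref{T:sing} also applies well below $h$. For example, if $G/P_K$ is the Grassmannian of $m$-planes in $n$-space, the functor is an equivalence if and only if $\ell>\min(m,n-m)$; see \S\ref{ss:summary}. For general $K$ we do not determine the exact range.

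The main tool is a filtration of an arbitrary complex of $\B$-modules. For algebraic groups it comes from the semiorthogonal decomposition of Samokhin and van der Kallen \cite{SvdK}. We carry their construction over to the quantum case and prove a bound on the weights of its terms. Both theorems then follow from the linkage principle and convexity.

Section \ref{s:back} fixes notation and states the results we quote. Section \ref{s:proof} proves the theorems. Appendix A proves two lemmas on Demazure modules, and Appendix B shows that Theorem \ref{T:main}(c) does not extend to singular blocks.

\section{Background}\label{s:back}

\subsection{Weights and affine Weyl groups}
For $\mu,\nu\in\X\otimes\mathbb{R}$, write $\mu\leq\nu$ if $\nu-\mu$ is a nonnegative \emph{real} combination of simple roots. Let $\mu^+$ be the dominant conjugate of $\mu$. For dominant $\sigma$, the convex hull of $W\sigma$ is $\conv(\sigma)=\{\mu:\mu^+\leq\sigma\}$. Since $y\mu\leq\mu^+$ for all $y\in W$, we have $(\mu+\nu)^+\leq\mu^++\nu^+$, and
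\begin{equation}\label{e:vertex}
\mu\in\conv(\sigma),\quad\nu\in\conv(\tau),\quad\mu+\nu=y(\sigma+\tau)\quad\Longrightarrow\quad\mu=y\sigma,\quad\nu=y\tau.
\end{equation}
The polytope $\conv(\rho)$ is the sum of the segments $[-\alpha/2,\alpha/2]$ for $\alpha\in R^+$. Applying this also to the root system spanned by $K$ gives
\begin{equation}\label{e:zono}
\conv(\rho)=\Theta_K-Z_K,\qquad\text{where $\Theta_K$ is the convex hull of $W_K\rho$.}
\end{equation}
Here sums and differences of sets are taken elementwise.

The affine Weyl group $W_\ell=W\ltimes\Yl$ is generated by the reflections in the hyperplanes $\langle z,\alpha^\vee\rangle\in\ell_\alpha\mathbb{Z}$. Its fundamental alcove is given by $0<\langle z,\alpha^\vee\rangle<\ell_\alpha$ for $\alpha\in R^+$. Condition (a) of Theorem \ref{T:main} says that $\rho$ lies in this alcove. The next lemma is a form of the weight estimate used to compute the cohomology of the Frobenius kernel of $B$; compare \cite{AJ}.

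\begin{lem}\label{l:alcove}
If $\rho$ lies in the fundamental alcove, then $Z_K\cap\Yl=\{0\}$ for all $K$. If it does not, then $e^{-\beta}$ occurs in $f_\emptyset$ for some nonzero $\beta\in\Yl$.
\end{lem}

\begin{proof}
In the first case let $\beta\in Z_K\cap\Yl$. Then $\rho-\beta\in\rho-Z_\emptyset=\conv(\rho)$, so $(\rho-\beta)^+$ lies in the closed fundamental alcove. It is $W_\ell$-conjugate to $\rho$, so $\rho-\beta\in W\rho$. As $\rho$ has trivial stabilizer in $W_\ell$, we get $\beta=0$.

In the second case the open alcove contains no element of $\X$, since such an element would be $\rho$ plus a dominant weight. So $\rho$ lies on a reflecting hyperplane, and $\beta=\rho-t\rho\in\Yl$ for some reflection $t\in W$. By Weyl's denominator formula, $e^{-\beta}$ has coefficient $-1$ in $f_\emptyset$.
\end{proof}

\subsection{Derived categories}
Modules are rational, or integrable of type 1. The categories $D^b(\B)$, $D^b(\Ps)$ and $D^b(\U)$ are formed from finite-dimensional modules. By local finiteness they embed fully in the derived categories of all modules; see \cite[Prop.~2.8, proof of Lem.~2.9]{HKS}. Restriction functors are omitted from the notation. A \emph{weight} of a complex is a weight of its cohomology. \emph{Generated} means generated as a strictly full triangulated subcategory. We write $\Hom^\bullet(M,N)=\bigoplus_i\Hom(M,N[i])$.

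Derived induction preserves these categories, is transitive, and is right adjoint to restriction. It satisfies the tensor identity on either side; see \cite[I.4]{J} and \cite[Prop.~2.7, Rems.~2.11]{HKS}. Let $E^\vee$ be the dual of $E$ for which $\Hom(E\otimes M,N)=\Hom(M,E^\vee\otimes N)$. The functor $E\mapsto E^\vee$ is an anti-equivalence. Put $H(E,N)=\RInd(E^\vee\otimes N)$. For $V\in D^b(\U)$ we then have
\begin{equation}\label{e:H}
\Hom_\B(E\otimes V,N)=\Hom_\U(V,H(E,N)),\qquad H(E,N\otimes V)=H(E,N)\otimes V.
\end{equation}

\subsection{Induction and cohomology}
We quote three facts.
\begin{itemize}
\item[(I1)] Let $s=s_\alpha$ be simple. If $\langle\mu,\alpha^\vee\rangle\geq0$, then $\D_sk_\mu$ is the rank one dual Weyl module, with weights $\mu,\mu-\alpha,\dots,s\mu$, and the counit is the projection onto $k_\mu$. Otherwise $\D_sk_\mu$ lies in degree $1$ and has weights $\mu+\alpha,\dots,s\mu-\alpha$. It is zero if $\langle\mu,\alpha^\vee\rangle=-1$.
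\item[(I2)] (Kempf vanishing.) For dominant $\sigma$, $\RInd k_\sigma$ is the dual Weyl module $\nabla(\sigma)$, in degree $0$.
\item[(I3)] (Linkage.) For $z\in\X$, each composition factor $L(\nu)$ of the cohomology of $\RInd k_{z-\rho}$ satisfies $\nu+\rho\in W_\ell z$ and $\nu+\rho\leq z^+$. If $z=y(\nu+\rho)$ with $y\in W$ and $\nu$ dominant, then $L(\nu)$ occurs exactly once, in degree $l(y)$. The category of $\U$-modules is the direct sum of its linkage classes.
\end{itemize}
For algebraic groups see \cite[II.5.2, II.4.5, II.6.13--6.17]{J}. In the quantum case, over any field and at any root of unity, (I1) and (I3) are in \cite{A}; see \cite[Prop.~2.5]{HKS} for the multiplicity statement. For (I2) see \cite{W}, or \cite{RH} together with the supplements by Kaneda cited there.\footnote{It is noted in \cite{HKS} that \cite{A} takes the vanishing of $R^i\mathrm{Ind}$ for $i>|R^+|$ from a paper that assumes $\ell$ odd. Corollary \ref{c:w0} gives this vanishing in general, and its proof does not use (I3).}

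By (I2) and the tensor identity, $\RInd V\to V$ is invertible for $V\in D^b(\U)$, so restriction to $\B$ is fully faithful. By (I1), the same holds for $\Ps$.

Fix the coset $\Gamma$. For $c\in\X$, let $\block(c)$ consist of the modules whose composition factors $L(\nu)$ have $\nu+\rho\in Wc+\Gamma$. By (I3),
\begin{equation}\label{e:block}
\RInd k_{c-\rho+\gamma}\in D^b\block(c)\qquad(\gamma\in\Gamma).
\end{equation}
There are no nonzero morphisms between $D^b\block(c)$ and $D^b\block(c')$ unless $c'\in Wc+\Yl$.

\subsection{Demazure functors and modules}
Call $E\in D^b(\B)$ \emph{$s$-stable} if $\D_sE\to E$ is invertible, or equivalently if $E$ is restricted from $\Ps$. Call $E$ \emph{$K$-stable} if it is $s_\alpha$-stable for all $\alpha\in K$. The $K$-stable objects form a triangulated subcategory, closed under tensoring with $D^b(\U)$, and their sets of weights are $W_K$-invariant.

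\begin{lem}\label{l:formal}
Let $M,N\in D^b(\B)$ and $V\in D^b(\U)$.
\begin{itemize}
\item[(a)] $\D_s(M\otimes V)\cong\D_sM\otimes V$ and $\RInd\D_sM\cong\RInd M$.
\item[(b)] $\RInd(\D_sM\otimes N)\cong\RInd(M\otimes\D_sN)$.
\item[(c)] If $M$ is $s$-stable, then $\Hom(M,\D_sN)\to\Hom(M,N)$ is bijective.
\end{itemize}
\end{lem}

\begin{proof}
Parts (a) and (c) follow from the tensor identity, transitivity, and the full faithfulness of restriction from $\Ps$. In (b), both sides are induced from the $\Ps$-complex $\RInd_\B^{\Ps}M\otimes\RInd_\B^{\Ps}N$.
\end{proof}

An \emph{ideal} of $W$ is a subset closed downward in the Bruhat order, such as $[1,w]$. The following lemma is proved in Appendix A.

\begin{lem}\label{l:dem}
For dominant $\sigma$ and each ideal $S$ there is a quotient $\B$-module $\nabla_S(\sigma)$ of $\nabla(\sigma)$, with $\nabla_W(\sigma)=\nabla(\sigma)$, $\nabla_{\{1\}}(\sigma)=k_\sigma$ and $\nabla_\emptyset(\sigma)=0$. For $S'\subset S$, the quotient $\nabla_{S'}(\sigma)$ factors through $\nabla_S(\sigma)$. These modules have the following properties.
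\begin{itemize}
\item[(a)] The weights of $\nabla_S(\sigma)$ that lie in $W\sigma$ are the $y\sigma$ with $y\in S$. All weights of $\nabla_{[1,w]}(\sigma)$ are $\geq w\sigma$.
\item[(b)] $\D_s\nabla_S(\sigma)\cong\nabla_{S\cup sS}(\sigma)$, compatibly with the quotient maps. Hence $\D_u\nabla_S(\sigma)\cong\nabla_{[1,u]S}(\sigma)$, for any reduced expression of $u$.
\item[(c)] Let $\sigma$ be the sum of the fundamental weights indexed by a set $J$ of simple reflections. If $w_0s\in S$ for all $s\in J$, then $\nabla(\sigma)\to\nabla_S(\sigma)$ has kernel of dimension at most $1$.
\end{itemize}
\end{lem}

\section{Proof of the Induction Theorems}\label{s:proof}

\subsection{Outline}
The argument rests on the following statement, which requires no condition on $\ell$.

\begin{prop}\label{p:window}
There are objects $A_i,C_i\in D^b(\B)$, for $1\leq i\leq|W|$, such that:
\begin{itemize}
\item[(i)] every $M\in D^b(\B)$ is an iterated extension of the objects $A_i\otimes\RInd(C_i\otimes M)$;
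\item[(ii)] $a^++(b+\rho)^+\leq\rho$ for every weight $a$ of $A_i$ and every weight $b$ of $C_i$.
\end{itemize}
\end{prop}

Step 1 proves this proposition. In Step 2 we use it to build $D_{K,\Gamma}(\B)$ from $\U$-modules and from certain ``negligible'' objects, which have no morphisms to $D_{K,\Gamma}(\B)$. This gives Theorem \ref{T:sing}(a). Step 3 follows the extremal weights of negligible objects through the Demazure functors, and gives \eqref{e:main}. Step 4 proves the converse statements.

\subsection{Step 1: a filtration with small weights}
The construction of the $A_i$ follows \cite{SvdK}. It uses Steinberg's basis \cite{St} and the modules studied in \cite{vdK}.

For $w\in W$, let $\sigma_w$ be the sum of the fundamental weights indexed by the simple reflections $s$ with $ws<w$, and put $e_w=w\sigma_w$. For $\mu\in\X$, let $w(\mu)$ be the shortest element carrying $\mu^+$ to $\mu$. Then $\mu^+-\sigma_{w(\mu)}$ is dominant, and $w(e_w)=w$. Write $\nu\prec\mu$ if $\nu^+<\mu^+$, or if $\nu^+=\mu^+$ and $w(\nu)>w(\mu)$. Each weight has finitely many predecessors. Say that a $\B$-module has \emph{type $w$} if $e_w$ is a weight of multiplicity one and all its other weights precede $e_w$.

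\begin{lem}\label{l:gen}
For each $w$ let $T_w$ be a module of type $w$. Let $\Lambda\subset\X$ be closed under taking predecessors. Then the category of objects with all weights in $\Lambda$ is generated by the modules $T_{w(\mu)}\otimes\nabla(\mu^+-\sigma_{w(\mu)})$ with $\mu\in\Lambda$.
\end{lem}

\begin{proof}
Put $w=w(\mu)$ and $\tau=\mu^+-\sigma_w$. Let $\nu=a+b$, where $a$ is a weight of $T_w$ and $b$ is a weight of $\nabla(\tau)$. Then $\nu^+\leq\mu^+$. If equality holds and $y=w(\nu)$, then $a=y\sigma_w$ and $b=y\tau$ by \eqref{e:vertex}, so $y\geq w(a)\geq w$. Thus $\mu$ occurs once in $T_w\otimes\nabla(\tau)$, and all other weights precede it. By induction on $\prec$, each $k_\mu$ with $\mu\in\Lambda$ lies in the generated subcategory.
\end{proof}

\begin{cor}\label{c:w0}
For every $M\in D^b(\B)$, the object $\D_{w_K}M$ is $K$-stable, and the natural maps
\[
\RInd M\longleftarrow\D_{w_0}\RInd M\longrightarrow\D_{w_0}M
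\]
are isomorphisms.
\end{cor}

\begin{proof}
Take $T_w=k_{e_w}$ in Lemma \ref{l:gen}, and tensor on the left with $k_{n\rho}$ for large $n$. This shows that $D^b(\B)$ is generated by the $k_\sigma\otimes V$ with $\sigma$ dominant and $V$ a $\U$-module. For these objects the claims follow from (I2) and Lemmas \ref{l:formal}(a) and \ref{l:dem}(b).
\end{proof}

Define modules $P(w)$ and $Q(w)$ by
\[
P(w)^\vee=\nabla_{[1,ww_0]}(-w_0\sigma_w),\qquad
Q(w)=\ker\bigl(\nabla_{[1,w]}(\sigma_w)\to\nabla_{[1,w]\smallsetminus\{w\}}(\sigma_w)\bigr).
\]
By Lemma \ref{l:dem}(a), the weights of $P(w)$ in $W\sigma_w$ are the $y\sigma_w$ with $y\geq w$, and the only such weight of $Q(w)$ is $e_w$. Passing to shortest coset representatives preserves the Bruhat order, so both modules have type $w$. Moreover $e_w$ is the highest weight of $P(w)$ and the lowest weight of $Q(w)$. We therefore have a map
\begin{equation}\label{e:PQ}
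P(w)\twoheadrightarrow k_{e_w}\hookrightarrow Q(w),
\end{equation}
and all weights of its cone precede $e_w$. The next lemma is also proved in Appendix A.

\begin{lem}\label{l:orth}
We have $H(P(v),Q(v))\cong k$. If $w\neq v$ and $l(w)\geq l(v)$, then $H(P(v),Q(w))=0$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{p:window}]
List $W$ as $v_1,\dots,v_n$ by nondecreasing length, and put $P_i=P(v_i)$ and $Q_i=Q(v_i)$. With $V$ ranging over $D^b(\U)$, let $\mathcal{P}_i$ be generated by the $P_j\otimes V$ for $j<i$, and $\mathcal{Q}_i$ by the $Q_j\otimes V$ for $j\geq i$. By Lemma \ref{l:orth} and \eqref{e:H}, both $\Hom^\bullet$ and $H$ vanish on $\mathcal{P}_i\times\mathcal{Q}_i$. By Lemma \ref{l:gen}, the two subcategories together generate $D^b(\B)$. Hence $\mathcal{Q}_i$ is the right orthogonal of $\mathcal{P}_i$, and each $M$ lies in a functorial triangle
\[
M'\to M\to\pi_iM,\qquad M'\in\mathcal{P}_i,\quad\pi_iM\in\mathcal{Q}_i.
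\]
The functors $\pi_i$ are triangulated, $\pi_1=\mathrm{id}$, and $\pi_{n+1}=0$.

Apply Lemma \ref{l:gen} with the modules $P_j$ for $j<i$ and $Q_j$ for $j\geq i$. Each resulting generator is either killed or fixed by $\pi_i$. This has two consequences.
\begin{itemize}
\item[(1)] If $M$ has all weights in $\conv(\rho)$, then so does $\pi_iM$.
\item[(2)] $\pi_i$ sends the cone of the map $P_i\to Q_i$ in \eqref{e:PQ} into $\mathcal{Q}_{i+1}$. Indeed, $w(\mu)=v_i$ forces $\mu^+\geq\sigma_{v_i}$, which rules out $\mu\prec e_{v_i}$. So the index $i$ is not needed to generate this cone.
\end{itemize}

\emph{The objects $A_i$.} Put $A_i=\pi_iP_i$. It lies in $\mathcal{Q}_i\cap\mathcal{P}_{i+1}$, so $H(A_i,A_j)=0$ for $i<j$. For $E\in\mathcal{Q}_i$ we have $H(A_i,E)\cong H(P_i,E)$. By (2) there is a map $A_i\to Q_i$ with cone in $\mathcal{Q}_{i+1}$. Therefore
\[
H(A_i,A_i)\cong H(P_i,A_i)\cong H(P_i,Q_i)\cong k.
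\]
The unit $k\to H(A_i,A_i)$ is nonzero, hence invertible. By \eqref{e:H}, the functor $V\mapsto A_i\otimes V$ is fully faithful, with right adjoint $H(A_i,-)$. For $E\in\mathcal{Q}_i$, the cone of $A_i\otimes H(A_i,E)\to E$ lies in $\mathcal{Q}_i$ and is killed by $H(P_i,-)$, so it lies in $\mathcal{Q}_{i+1}$. Taking $E=\pi_iM$ gives triangles
\begin{equation}\label{e:tri}
A_i\otimes V_i(M)\to\pi_iM\to\pi_{i+1}M,\qquad V_i(M)\in D^b(\U).
\end{equation}

\emph{The objects $C_i$.} We form the dual collection by mutation. For $F\in D^b(\B)$, the functor $V\mapsto\Hom(F,A_j\otimes V)=\Hom_\U(k,H(F,A_j)\otimes V)$ is represented by the object $V_0$ with $V_0^\vee=H(F,A_j)$. Let $F'$ be the fibre of the universal map $F\to A_j\otimes V_0$. Then $H(F',A_j)=0$ by full faithfulness, and $H(F',A_m)\cong H(F,A_m)$ for $m>j$. Start from $F=A_i$ and perform this operation for $j=i-1,\dots,1$ in turn. We obtain $F_i$ with $H(F_i,A_i)\cong k$ and $H(F_i,A_j)=0$ for $j\neq i$. Put $C_i=F_i^\vee$. Applying $H(F_i,-)$ to all the triangles \eqref{e:tri} gives $V_i(M)\cong\RInd(C_i\otimes M)$. This proves (i).

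\emph{The bound.} In (ii) we may assume that $\tau=(b+\rho)^+$ is maximal as $b$ ranges over the weights of $C_i$. Write $b+\rho=y\tau$ and take $M=k_{y\rho}$. Suppose that $b'$ is a weight of $C_i$ and that $L(\tau)$ occurs in $R^j\mathrm{Ind}\,k_{b'+y\rho}$. By (I3),
\[
\tau+\rho\leq(b'+\rho+y\rho)^+\leq(b'+\rho)^++\rho.
\]
Maximality forces equality throughout. Then $b'=b$ by \eqref{e:vertex}, and $j=l(y)$ by (I3). For these values $L(\tau)$ does occur. Because the degree $j$ is always the same, the occurrences cannot cancel in the long exact sequences for the cohomology modules of $C_i\otimes M$, or in the hypercohomology spectral sequence. So $L(\tau)$ occurs in the cohomology of $V_i(M)$, and all elements of $W\tau$ are weights of $V_i(M)$. It follows that $A_i\otimes V_i(M)$ has a weight conjugate to $a^++\tau$. By (1) and \eqref{e:tri}, all its weights lie in $\conv(\rho)$. Hence $a^++\tau\leq\rho$.
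\end{proof}

\subsection{Step 2: negligible objects}
Fix $K$ and $\Gamma$. Put $x=\rho-\omega$, which is orthogonal to $K$. Let $\varphi$ be the linear form that is $0$ on $K$ and $1$ on the other simple roots. For a dominant weight $c$ put
\[
\Lambda_c=\{\nu\in\X:(\nu+\omega)^++c\leq\rho\},\qquad
\Lambda_c^\circ=\{\nu\in\Lambda_c:\varphi(\nu+c)<\varphi(x)\}.
\]
Note that $\nu+c\leq x$ for all $\nu\in\Lambda_c$. Call $E\otimes V$ \emph{negligible} if, for some dominant $c$, we have $V\in D^b\block(c)$ and $E$ is $K$-stable with all weights in $\Lambda_c^\circ$.

\begin{lem}\label{l:stable}
If all weights of $E$ lie in $\Lambda_c$, or all lie in $\Lambda_c^\circ$, then the same holds for $\D_sE$, for every simple reflection $s=s_\alpha$.
\end{lem}

\begin{proof}
We may take $E=k_{a-\omega}$. Let $a'-\omega$ be a weight of $\D_sE$. Since $\langle\omega,\alpha^\vee\rangle$ is $0$ or $1$, (I1) shows that $a'$ lies on the segment from $a$ to $sa$. So $(a')^+\leq a^+$, which settles the case of $\Lambda_c$. If $\alpha\in K$, then $\varphi(a')=\varphi(a)$. If $\alpha\notin K$, then (I1) gives $a'\leq a$ or $a'<sa$. In the last case $\varphi(a'+c)<\varphi(sa+c)\leq\varphi(\rho)$. So the inequality $\varphi(a+c)<\varphi(\rho)$ always passes to $a'$.
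\end{proof}

\begin{lem}\label{l:build}
The category $D_{K,\Gamma}(\B)$ is contained in the subcategory generated by $D^b(\U)$ and the negligible objects.
\end{lem}

\begin{proof}
Let $\gamma\in\Gamma$. By Proposition \ref{p:window}(i), $k_\gamma$ is generated by the objects $k_a\otimes V$ with $V=\RInd k_{b+\gamma}$, where $a$ and $b$ are weights of $A_i$ and $C_i$ for some $i$. Put $c=(b+\rho)^+$. Then $V\in D^b\block(c)$ by \eqref{e:block}, and $a-\omega\in\Lambda_c$ by Proposition \ref{p:window}(ii). Tensor on the left with $k_{-\omega}$ and apply $\D_{w_K}$. It remains to treat $E\otimes V$, where $E=\D_{w_K}k_{a-\omega}$. This $E$ is $K$-stable by Corollary \ref{c:w0}. If $a-\omega\in\Lambda_c^\circ$, then $E\otimes V$ is negligible by Lemma \ref{l:stable}.

Suppose instead that $a-\omega\notin\Lambda_c^\circ$ and $E\neq0$. Each weight $\eta$ of $E$ lies in $\Lambda_c$ and in $a-\omega+\mathbb{Z}K$. So $\delta=x-c-\eta$ satisfies $\delta\geq0$ and $\varphi(\delta)=0$, which makes it a nonnegative combination of $K$. If $\eta$ is dominant for $K$, then $\langle\delta,\alpha^\vee\rangle\leq0$ for all $\alpha\in K$. Hence $(\delta,\delta)\leq0$, so $\eta=x-c$, and this weight must be orthogonal to $K$. Since the weights of $E$ are $W_K$-invariant, $\eta=x-c$ is the only one. It therefore suffices to treat $k_\eta\otimes V$.

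We have $(\eta+\omega)^+\leq\rho-c=\eta+\omega$. So $\eta+\omega$ is dominant, and hence so is $\eta$. Let $E'$ be the kernel of $\nabla(\eta)\to k_\eta$. It is $K$-stable, because both terms are. Each weight $\nu$ of $E'$ satisfies $(\nu+\omega)^+\leq\eta+\omega$, so it lies in $\Lambda_c$. Also $\varphi(\nu)<\varphi(\eta)$, since otherwise $\nu-\eta$ would be orthogonal to $\eta$, and $\nu$ would be longer than $\eta$. Thus $E'\otimes V$ is negligible, while $\nabla(\eta)\otimes V\in D^b(\U)$.
\end{proof}

\begin{lem}\label{l:vanish}
Assume $Z_K\cap\Yl=\{0\}$. If $E\otimes V$ is negligible and $N\in D_{K,\Gamma}(\B)$, then $\Hom^\bullet(E\otimes V,N)=0$.
\end{lem}

\begin{proof}
By Lemma \ref{l:formal}(c), it suffices to prove the vanishing with $k_{\gamma-\omega}$ in place of $N$, for $\gamma\in\Gamma$. The group is then $\Hom^\bullet_\U(V,\RInd(E^\vee\otimes k_{\gamma-\omega}))$. Suppose it is nonzero. By \eqref{e:block}, there are a weight $\nu$ of $E$ and $y\in W$ with
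\[
\beta:=x-\nu-yc\in\Yl.
\]
For each $u\in W_K$ we have $u^{-1}\nu\in\Lambda_c$, that is, $(\nu+u\omega)^++c\leq\rho$. As $u\rho=x+u\omega$, this gives
\[
u\rho-\beta=\nu+u\omega+yc\in\conv(\rho).
\]
By \eqref{e:zono} we obtain $\Theta_K-\beta\subset\Theta_K-Z_K$. Comparing the maxima of linear forms on these compact convex sets shows that $\beta\in Z_K$. Hence $\beta=0$. Then $\varphi(x)=\varphi(\nu+yc)\leq\varphi(\nu+c)$, contrary to $\nu\in\Lambda_c^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sing}\textup{(a)}]
Fix $N\in D_{K,\Gamma}(\B)$. For $M\in D^b(\B)$, the map induced by $\RInd$ is composition with the counit,
\[
\Hom^\bullet_\B(M,N)\to\Hom^\bullet_\B(\RInd M,N)=\Hom^\bullet_\U(\RInd M,\RInd N).
\]
It is bijective for $M\in D^b(\U)$, since the counit is then invertible. If $M=E\otimes V$ is negligible, then so is $\RInd M\cong\D_{w_0}E\otimes V$, by Corollary \ref{c:w0} and Lemma \ref{l:stable}. In that case both sides vanish by Lemma \ref{l:vanish}. Lemma \ref{l:build} and the five lemma now give full faithfulness.

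The essential image is therefore the subcategory generated by the objects $\RInd\D_{w_K}k_{\gamma-\omega}\cong\RInd k_{x-\rho+\gamma}$. These lie in $D^b\block(x)=D^b\block_{K,\Gamma}(\U)$. If $L(\nu)\in\block(x)$, then $\nu+\rho$ is $W$-conjugate to some $x+\gamma$. By (I3), the corresponding object contains $L(\nu)$ once, and its other composition factors have smaller highest weights. By induction, every such $L(\nu)$ is in the image. The last assertion of (a) is Lemma \ref{l:alcove}.
\end{proof}

\subsection{Step 3: Schubert varieties}
Assume condition (a) of Theorem \ref{T:main}, and take $K=\emptyset$ and $\Gamma=\Yl$. Then $D_{K,\Gamma}(\B)=\Dtriv(\B)$, so Step 2 proves (a)$\Rightarrow$(b). With $\sigma=\rho-c$ we now have
\[
\Lambda_c=\{\nu\in\X:\nu^+\leq\sigma\},\qquad\Lambda_c^\circ=\Lambda_c\smallsetminus\{\sigma\}.
\]

\begin{lem}\label{l:extremal}
Let $\tau$ be dominant, let $E$ have all weights in $\conv(\tau)$, and let $\nu\in W\tau$. Then $\D_sE$ has all weights in $\conv(\tau)$. Moreover, $\nu$ is a weight of $\D_sE$ if and only if the larger of $\nu$ and $s\nu$ is a weight of $E$.
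\end{lem}

\begin{proof}
The first claim is clear from (I1). Write $s=s_\alpha$. The weights of $\D_sE$ are $s$-invariant, so we may assume $\langle\nu,\alpha^\vee\rangle\geq0$. Then $\nu+\alpha$ is longer than $\tau$, so it lies outside $\conv(\tau)$. By (I1), if $a'$ is a weight of the cone of $\D_sk_a\to k_a$, then $a'+\alpha$ lies on the segment from $a$ to $sa$. Hence $\nu$ is not a weight of the cone of $\D_sE\to E$.
\end{proof}

\begin{lem}\label{l:schubert}
If $E\otimes V$ is negligible, $N\in\Dtriv(\B)$ and $y\leq w$, then
\[
\Hom^\bullet(\D_w(E\otimes V),\D_yN)=0.
\]
\end{lem}

\begin{proof}
Let $w=s_1\cdots s_r$ and $y=t_1\cdots t_m$ be the chosen reduced expressions. Define $F$ by
\[
F^\vee=\D_{t_m}\cdots\D_{t_1}\bigl((\D_wE)^\vee\bigr).
\]
Lemma \ref{l:formal}(b) gives $H(\D_wE,\D_yN)\cong H(F,N)$. By \eqref{e:H}, the group in question is thus $\Hom^\bullet(F\otimes V,N)$. By (I1), Demazure functors keep weights within $\Lambda_c$, and likewise within $-\Lambda_c$. So all weights of $F$ lie in $\Lambda_c$. In view of Lemma \ref{l:vanish}, it suffices to show that $\sigma$ is not one of them.

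Suppose it is. Then $\sigma^+\leq\sigma$, so $\sigma$ is dominant, and Lemma \ref{l:extremal} applies with $\tau=\sigma$ and with $\tau=-w_0\sigma$. Start from the weight $-\sigma$ of $F^\vee$ and remove $\D_{t_m},\dots,\D_{t_1}$ in turn. Since
\[
-\sigma\leq-t_m\sigma\leq-t_{m-1}t_m\sigma\leq\dots\leq-y\sigma,
\]
we find that $-y\sigma$ is a weight of $(\D_wE)^\vee$. So $y\sigma$ is a weight of $\D_wE$.

Put $y_0=y$, and let $y_i$ be the shorter of $y_{i-1}$ and $s_iy_{i-1}$. By Lemma \ref{l:extremal}, $y_i\sigma$ is a weight of $\D_{s_{i+1}}\cdots\D_{s_r}E$. By the lifting property of the Bruhat order, $y_i\leq s_{i+1}\cdots s_r$. Hence $y_r=1$, and $\sigma$ is a weight of $E$. This contradicts negligibility.
\end{proof}

Fix $N\in\Dtriv(\B)$ and $y\leq w$. For arbitrary $M\in D^b(\B)$, consider the maps
\[
\Hom^\bullet(M,N)\to\Hom^\bullet(\D_wM,N)\leftarrow\Hom^\bullet(\D_wM,\D_yN).
\]
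If $M\in D^b(\U)$, both are bijective, by the invertibility of $\D_wM\to M$ and Lemma \ref{l:formal}(c). If $M$ is negligible, all three groups vanish by Lemma \ref{l:schubert}. By Lemma \ref{l:build}, both maps are bijective for $M\in\Dtriv(\B)$. This proves \eqref{e:main}.

Now take $y=w$. By naturality of the counit, a morphism $f:M\to N$ and the morphism $\D_wf$ have the same image in $\Hom(\D_wM,N)$. So $f\mapsto\D_wf$ is bijective, which proves (a)$\Rightarrow$(c).

\subsection{Step 4: the converse}
The injective hull of $k_\nu$ has character $e^\nu\prod_{\alpha>0}(1-e^\alpha)^{-1}$. A minimal injective resolution therefore shows that $\Hom^\bullet_\B(M,k_\nu)$ is finite-dimensional, and that its Euler characteristic is the coefficient of $e^\nu$ in $f_\emptyset\ch M$.

Let $\beta$ be as in Theorem \ref{T:sing}(b). Choose $\mu\in\Gamma-\omega$ far inside the dominant chamber, and put $\nu=\mu-\beta$, $M=\D_{w_K}k_\mu$ and $N=\D_{w_K}k_\nu$. By Lemma \ref{l:formal}(c), $\Hom^\bullet_\B(M,N)=\Hom^\bullet_\B(M,k_\nu)$. Demazure's form of the Weyl character formula gives
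\[
f_\emptyset\ch M=f_K\sum_{u\in W_K}(-1)^{l(u)}e^{u(\mu+\rho)-\rho}.
\]
As $\mu$ is far from the walls, only $u=1$ contributes to $e^\nu$. So the Euler characteristic of $\Hom^\bullet_\B(M,N)$ is the coefficient of $e^{-\beta}$ in $f_K$, which is nonzero. On the other hand,
\[
\Hom^\bullet_\U(\RInd M,\RInd N)=\Hom^\bullet_\B(\nabla(\mu),k_\nu)
\]
has Euler characteristic $0$, because $\mu$ and $\nu$ are distinct dominant weights. This proves Theorem \ref{T:sing}(b).

If condition (a) of Theorem \ref{T:main} fails, then Lemma \ref{l:alcove} and Theorem \ref{T:sing}(b) show that $\RInd$ is not fully faithful on $\Dtriv(\B)$. By Corollary \ref{c:w0}, neither is $\D_{w_0}$. So (b) and (c) both fail. This completes the proof of Theorem \ref{T:main}.\qed

\subsection{Examples, and comparison with earlier proofs}\label{ss:summary}
The proofs in \cite{ABG}, \cite{HKS} and \cite{AR} rest on translation to and from walls. Our argument uses no translation functors, no Frobenius morphism, and no cohomology of Frobenius kernels. The size of $\ell$ matters only at the end of the proof of Lemma \ref{l:vanish}. This is why the boundary case $\ell=h$, even orders, and quantum groups in positive characteristic need no separate treatment.

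Here are two applications of Theorem \ref{T:sing} in type $A_{n-1}$, with roots $\varepsilon_i-\varepsilon_j$.

(1) Let $K$ omit only $\alpha_m$. Then $Z_K$ consists of the sums $\sum_{i\leq m<j}t_{ij}(\varepsilon_i-\varepsilon_j)$ with $0\leq t_{ij}\leq1$. If $n-m<\ell$, the first $m$ coordinates of such a sum lie in $[0,\ell)$, so $Z_K\cap\Yl=\{0\}$. The case $m<\ell$ is symmetric. If $m,n-m\geq\ell$, the sum $\beta$ of an $\ell\times\ell$ array of these roots lies in $\Yl$. Every set of these roots with sum $\beta$ has $\ell^2$ elements, so $e^{-\beta}$ occurs in $f_K$. Thus the functor is an equivalence exactly when $\ell>\min(m,n-m)$.

(2) Let $n=\ell+1$, so that $\ell=h-1$ and Theorem \ref{T:main}(b) fails. Take $K=\{\alpha_1\}$. The first nonzero coordinate of a nonzero element of $Z_K$ lies in $(0,\ell-1]$, so $Z_K\cap\Yl=\{0\}$. Also $\rho-\omega-\ell\varepsilon_1\in W\rho$. With $\Gamma=-\ell\varepsilon_1+\Yl$, Theorem \ref{T:sing} therefore gives an induction theorem for the principal block.

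\section{Appendix A}

\begin{proof}[Proof of Lemma \ref{l:dem}]
We extend to all ideals the argument that Ryom-Hansen gives for $S=[1,w]$ in \cite[Thm.~5.2]{RH}. The Weyl module of highest weight $\sigma$ over $\mathbb{Z}[v,v^{-1}]$ has a global basis, indexed by the crystal $\mathcal{B}$. We use the following results of Kashiwara \cite[\S3]{K}; see \cite[\S3]{RH} for the integral forms.
\begin{itemize}
\item The Demazure module, generated under the positive Borel part by the vector of weight $w\sigma$, is spanned by a subset $\mathcal{B}_w$ of the basis. If $y\leq w$, then $\mathcal{B}_y\subset\mathcal{B}_w$.
\item If $sw>w$, then $\mathcal{B}_{sw}$ is the union of the $s$-strings that meet $\mathcal{B}_w$.
\item Each $s$-string meets $\mathcal{B}_w$ in the empty set, in its top element, or in the whole string.
\item Modulo the span of the longer $s$-strings, each $s$-string spans a Weyl module for the corresponding rank one subalgebra.
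\end{itemize}
Specialize $v$ to $q$, or to $1$ in the algebraic groups case. Let $\nabla_S(\sigma)$ be the contravariant dual of the span of $\mathcal{B}_S=\bigcup_{w\in S}\mathcal{B}_w$. It is a quotient $\B$-module of $\nabla(\sigma)$.

(a) If a string contains an element with weight in $W\sigma$, then its elements of this kind are exactly its ends. The first claim follows by induction on length. The second follows from the definition of the Demazure module.

(b) Let $s=s_\alpha$ and $\tilde S=S\cup sS$. Then $\mathcal{B}_{\tilde S}$ is the union of the $s$-strings meeting $\mathcal{B}_S$. For each such string, $\mathcal{B}_S$ contains either all of it or only its top. Order the strings by the number of simple roots other than $\alpha$ that are subtracted from $\sigma$ to reach their weights, and break ties by decreasing length. The initial segments span submodules for the positive Borel part.

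After dualizing, $\nabla_{\tilde S}(\sigma)$ has a filtration with one quotient $\D_sk_\mu$ for each of its strings, where $\mu$ is the weight of the top. So $\nabla_{\tilde S}(\sigma)$ is $s$-stable. The kernel of $\nabla_{\tilde S}(\sigma)\to\nabla_S(\sigma)$ is spanned by part of the dual basis. It inherits a filtration whose nonzero quotients are kernels of counits $\D_sk_\mu\to k_\mu$, and $\D_s$ kills these. Hence both maps in
\[
\D_s\nabla_S(\sigma)\longleftarrow\D_s\nabla_{\tilde S}(\sigma)\longrightarrow\nabla_{\tilde S}(\sigma)
\]
are isomorphisms. They are natural in $S$.

(c) The dimension of the kernel is $|\mathcal{B}\smallsetminus\mathcal{B}_S|$, so we may compute it over $\mathbb{C}$ with $v=1$. The kernel then consists of sections of $\mathcal{L}(\sigma)$ on the flag variety that vanish on the Schubert divisors $X_{w_0s}$ for $s\in J$. The sum of these divisors has class $\mathcal{L}(\sigma)$, so such sections form a line.
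\end{proof}

For algebraic groups, Lemma \ref{l:orth} is proved in \cite{SvdK}, using Mathieu's theorem on excellent filtrations. The following argument needs only Lemma \ref{l:dem}, so it covers the quantum case.

\begin{proof}[Proof of Lemma \ref{l:orth}]
Put $u=w_0v^{-1}$. Since $P(v)^\vee=\D_{vw_0}k_{-w_0\sigma_v}$, Lemma \ref{l:formal}(b) gives
\[
H(P(v),Q(w))\cong\RInd\bigl(k_{-w_0\sigma_v}\otimes\D_uQ(w)\bigr),
\]
where $\D_u$ is formed from the reversed word. By Lemma \ref{l:dem}(b), $\D_uQ(w)$ is the kernel of $\nabla_S(\sigma_w)\to\nabla_{S'}(\sigma_w)$, for the ideals
\[
S=[1,u]\,[1,w],\qquad S'=[1,u]\,([1,w]\smallsetminus\{w\}).
\]
The ideal $S$ has a largest element, the Demazure product of $u$ and $w$. It has the form $uw'$ with $w'\leq w$ and $l(uw')=l(u)+l(w')$.

Suppose that $w\neq v$ and $l(w)\geq l(v)$. Then $l(uw)<l(w_0)\leq l(u)+l(w)$, so $w'\neq w$. Hence $S'=S$ and $\D_uQ(w)=0$.

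Suppose that $w=v$. Then $S=W$, and $S'$ contains $uvs=w_0s$ whenever $vs<v$. By Lemma \ref{l:dem}(c), the kernel has dimension at most $1$. We claim that $w_0\sigma_v\notin S'\sigma_v$. Otherwise $v'\sigma_v=(u')^{-1}w_0\sigma_v$ for some $u'\leq u$ and $v'<v$. But $(u')^{-1}w_0\geq u^{-1}w_0=v$, and $v$ is shortest in its coset modulo the stabilizer of $\sigma_v$. This forces $v'\geq v$, a contradiction. By Lemma \ref{l:dem}(a), the kernel is thus $k_{w_0\sigma_v}$, and $H(P(v),Q(v))\cong\RInd k=k$.
\end{proof}

\section{Appendix B}

We show that for $K\neq\emptyset$ the functor $\D_w$ need not be fully faithful on $D_{K,\Gamma}(B)$, however large $p$ is. Let $G=\mathrm{Spin}_{2n+1}$ with $n\geq3$ and $p>h$, and let $V$ be its vector representation. Let $K$ omit only $\alpha_1=\varepsilon_1-\varepsilon_2$, and take $\Gamma=\Yl$. Then $\rho-\omega=\varepsilon_1$ and $G/P_K$ is a quadric. Put $M_\gamma=\D_{w_K}k_{\gamma-\omega}$ and $\chi(z)=\ch\RInd k_{z-\rho}$.

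The Schubert variety of codimension two in the quadric is cut out by the $B$-submodule $E\subset H^0(\mathcal{O}(1))$ with weights $-\varepsilon_1$ and $-\varepsilon_2$. Let $X_w$ be its preimage in $G/B$. The Koszul complex gives
\[
\ch\D_wM_\gamma=\sum_{j=0}^2(-1)^j\ch(\wedge^jE)\,\chi\bigl((1-j)\varepsilon_1+\gamma\bigr).
\]
By Weyl's formula, $\ch\RInd(\wedge^iE^\vee\otimes\wedge^jE)$ equals $\ch\wedge^{i-j}V$ for $0\leq j\leq i\leq2$, and equals $0$ for $j>i$. Hence
\[
\ch H(\wedge^iE,\D_wM_\gamma)=\sum_{j=0}^i(-1)^j\ch(\wedge^{i-j}V)\,\chi\bigl((1-j)\varepsilon_1+\gamma\bigr).
\]
Expand this as a sum of terms $\chi(z+\gamma)$. Every $z$ that appears has $|\langle z,\alpha^\vee\rangle|\leq4<p$ for all $\alpha$, so two such terms are linked only if the weights $z$ are $W$-conjugate. The component in $\block((1-i)\varepsilon_1)$ is therefore $\chi(\varepsilon_1+\gamma)$ for $i=0$, and $\chi(\gamma)-\chi(\gamma)=0$ for $i=1$. For $i=2$ it is
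\[
n\chi(\varepsilon_1+\gamma)+\sum_{m\geq2,\,\pm}\chi(\pm\varepsilon_m+\gamma)-\sum_{m\geq1,\,\pm}\chi(\pm\varepsilon_m+\gamma)+\chi(-\varepsilon_1+\gamma)=(n-1)\chi(\varepsilon_1+\gamma).
\]
Choose $\gamma$ strictly dominant and put $\gamma'=s_{\varepsilon_1}\gamma$, so that $\chi(-\varepsilon_1+\gamma')=-\chi(\varepsilon_1+\gamma)$. Compute the Euler characteristic of $\Hom^\bullet_B(\D_wM_{\gamma'},\D_wM_\gamma)$ by \eqref{e:H}, using the Koszul expansion in the first variable. By Theorem \ref{T:sing}(a), the term $i=0$ is the Euler characteristic of $\Hom^\bullet_B(M_{\gamma'},M_\gamma)$. The term $i=1$ is $0$, and the term $i=2$ is $1-n\neq0$. So $\D_w$ is not fully faithful.

\end{document}
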